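\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cir}{\operatorname{circ}}

\title{Sharp robustness for the Erd\H{o}s--Gallai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Erd\H{o}s--Gallai theorem, $K_{k+1}$ has the least circumference among graphs of average degree at least $k$. We show that it remains extremal after percolation. There are constants $c,K_1>0$ such that if $p\ge K_1/k$ and $G$ has average degree at least $k+k^{-c}$, then the circumference of the random subgraph $G_p$ stochastically dominates that of $G(k+1,p)$, up to an error of $k^{-c}$ in probability. This gives the optimal constant in the robust Erd\H{o}s--Gallai theorem of Christoph, M\"uyesser and Wigderson. It also shows that $p=(\log k+\log\log k+\omega(1))/k$ suffices for a cycle of length at least $k+1$.

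Glebov, Naves and Sudakov asked whether the last statement holds for average degree exactly $k$. We show that it does not.
\end{abstract}

\section{Introduction}

The \emph{circumference} $\cir(G)$ of a graph $G$ is the length of its longest cycle, or $0$ if $G$ is a forest. Erd\H{o}s and Gallai \cite{EG} proved that if $k\ge2$ is an integer and $G$ has average degree at least $k$, then $\cir(G)\ge k+1$. Thus $K_{k+1}$ minimizes the circumference among such graphs. We ask whether it still does so when each edge is kept independently with probability $p$. As usual, $G_p$ denotes the resulting random subgraph of $G$.

For the complete graph itself, a great deal is known. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that $G(m,K/m)$ typically has linear circumference for every $K>1$. By work of Anastos and Frieze \cite{AF} and Anastos \cite{An}, for $K\ge 20$ the ratio $\cir(G(m,K/m))/m$ converges in probability to a continuous function $f(K)$. Frieze \cite{Fr} had earlier found its asymptotics:
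\[
f(K)=1-(1+o(1))Ke^{-K}\qquad\text{as }K\to\infty .
\]
At the other end, Koml\'os and Szemer\'edi \cite{KSz} proved that for $p=(\log m+\log\log m+x)/m$, the probability that $G(m,p)$ is Hamiltonian tends to $e^{-e^{-x}}$.

For host graphs of \emph{minimum} degree $k$, Krivelevich, Lee and Sudakov \cite{KLS} found a cycle of length $(1-o(1))k$ when $pk\to\infty$, and Riordan \cite{Ri} gave a short proof. For $p=K/k$, Ehard and Joos \cite{EJ} obtained a path of length $(1-(1+o(1))Ke^{-K})k$ and a cycle of length $(1-O(K^{-1/5}))k$. Glebov, Naves and Sudakov \cite{GNS} obtained a cycle of length at least $k+1$ for $p\ge(\log k+\log\log k+\omega(1))/k$. They asked whether the lengths $(1-o(1))k$ and $k+1$ can be reached, at the same probabilities, assuming only \emph{average} degree $k$.

Christoph, M\"uyesser and Wigderson \cite{CMW} answered the first half of this question. They proved that for every $\delta>0$ there is $K(\delta)$ such that, for $d\ge K(\delta)$ and $p\ge K(\delta)/d$, an $n$-vertex graph $G$ of average degree $d$ has $\cir(G_p)\ge(1-\delta)d$ with probability tending to $1$ as $n\to\infty$. Their proof uses Pokrovskiy's structure theorem and gives no explicit $K(\delta)$, and they left the second half of the question open. Since then, Hou and Yin \cite{HY}, building on \cite{KS,CMoW}, have found a cycle of length $\Omega_\eps(d)$ for every $p\ge(1+\eps)/d$.

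Our main result compares every host graph directly with the complete graph.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $K_1\ge20$ such that the following holds for every sufficiently large integer $k$ and every $p\in[K_1/k,1]$. If $G$ has average degree at least $k+k^{-c}$, then for every $\ell$,
\[
\PP\big(\cir(G_p)\ge\ell\big)\ \ge\ \PP\big(\cir(G(k+1,p))\ge\ell\big)-k^{-c}.
\]
\end{theorem}

Nothing is assumed about the order of $G$. The first consequence is the sharp form of the theorem of \cite{CMW}.

\begin{theorem}\label{thm:constant}
For every $K>K_1$ and $\delta>0$ there is $d_0$ such that the following holds for $d\ge d_0$ and $p\ge K/d$. If $G$ has $n$ vertices and average degree $d$, then $\cir(G_p)\ge(f(K)-\delta)d$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

Complete graphs show that $f(K)$ cannot be increased. In particular, for large $d$ the best constant in the theorem of \cite{CMW} is
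\[
K(\delta)=\log(1/\delta)+\log\log(1/\delta)+o(1)\qquad\text{as }\delta\to0.
\]
Theorem~\ref{thm:constant} also improves the bound of \cite{EJ} for cycles under a minimum degree condition. The second consequence is immediate from Theorem~\ref{thm:main} and \cite{KSz}.

\begin{theorem}\label{thm:threshold}
If $G$ has average degree at least $k+k^{-c}$ and $p=(\log k+\log\log k+x)/k$, then $\cir(G_p)\ge k+1$ with probability at least $e^{-e^{-x}}-o(1)$ as $k\to\infty$. In particular, if $G$ has average degree $d\to\infty$ and $p\ge(\log d+\log\log d+\omega(1))/d$, then asymptotically almost surely $\cir(G_p)\ge\lfloor d\rfloor$.
\end{theorem}

The term $k^{-c}$ in the degree cannot be removed. As posed, the second half of the question of \cite{GNS} has a negative answer for every $p<1$.

\begin{proposition}\label{prop:necklace}
For all $k,N\ge3$ there are graphs $G$ and $G'$, of average degree exactly $k$ and more than $k+1/(2N)$ respectively, such that each of $G_p$ and $G'_p$ has a cycle longer than $k$ with probability at most $2\exp(-N(1-p)^{k-1})$.
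\end{proposition}

\begin{proof}
Arrange $N$ copies of $K_k$ in a ring, so that consecutive copies share one vertex and the $N$ shared vertices are distinct. This graph $G$ has $N(k-1)$ vertices and $N\binom k2$ edges, so its average degree is $k$. With probability $(1-p)^{k-1}$, independently for each copy, the vertex that it shares with the next copy loses all its edges in the copy. If this happens even once, then every cycle of $G_p$ lies within one copy. For $G'$, glue two copies of $G$ at a vertex.
\end{proof}

Taking $p=(\log k+2\log\log k)/k$ and $N=\lceil k\log^3k\rceil$, we see that average degree $k+k^{-1-o(1)}$ does not suffice in Theorem~\ref{thm:main} or~\ref{thm:threshold}. So the degree condition is optimal up to the value of $c$.

We now outline the proof of Theorem~\ref{thm:main}, which does not use Pokrovskiy's theorem. As in \cite{Ri,CMW}, depth-first search either finds a long cycle or produces a forest in which almost every edge of $G$ joins a vertex to a nearby ancestor. Cutting this forest into pieces gives a subgraph on $O(k)$ vertices with almost the same average degree. Regularity then yields a long cycle unless $G$ contains a \emph{core}, which is an almost complete or almost complete bipartite graph of the extremal shape. We enlarge each core to a \emph{hull} by adding the vertices with many neighbors in it.

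If some hull has more edges than the Erd\H{o}s--Gallai bound allows, we compare it with $G(k+1,p)$. The main tool here is a coupling for almost complete graphs, which uses a peeling process in the spirit of \cite{AF,An}. Otherwise the surplus edges of $G$ lie outside the hulls. We then explore the blocks of $G_p$, treating each hull as a clique. Unless a long cycle appears, an edge count shows that $G$ has too few edges. Exploring blocks around near-cliques and merging cycles by Menger's theorem are ideas from \cite{GNS}. The additional difficulties for average degree are the bipartite cores and the need for an almost exact edge count.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:tools} collects tools, and Section~\ref{sec:complete} treats almost complete graphs. Section~\ref{sec:cores} finds cores. Sections~\ref{sec:heavy} and~\ref{sec:light} handle the two cases above, and Section~\ref{sec:final} proves Theorems~\ref{thm:main} and~\ref{thm:constant}. Section~\ref{sec:remarks} says what remains open. Logarithms are natural, and we ignore rounding where it is immaterial.

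\section{Tools}\label{sec:tools}

\subsection{Probabilistic estimates}

A binomial variable of mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$, and at least $x$ with probability at most $(e\mu/x)^x$. We may assume that $G_p$ contains $j$ independent copies of $G_{p/j}$, which we call \emph{rounds}.

\begin{fact}\label{fact:rare}
Let $\kappa\ge2$, let $m$ be large and let $x=\lceil me^{-\kappa}\rceil$. Consider at most $m$ events, any $x$ of which hold together with probability at most $e^{-2\kappa x}$. With probability at least $1-m^{-1/4}$, fewer than $me^{-\kappa}$ of them hold.
\end{fact}

\begin{proof}
We have $\binom mxe^{-2\kappa x}\le e^{-(\kappa-1)x}$, and either $\kappa\ge\frac12\log m$ or $x\ge\sqrt m$.
\end{proof}

\begin{fact}\label{fact:trials}
Given a sequence of events, let $X_j$ count how many of the first $j$ hold, and let $y>0$.
\begin{enumerate}
\item[(a)] If each has conditional probability at least $q$ given the past, then with probability at least $1-e^{-y}$ we have $j\le2(X_j+y)/q$ for all $j$.
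\item[(b)] If each has conditional probability at most $e^{-2\kappa}$, where $\kappa\ge1$, then with probability at least $1-e^{-\kappa y}$ we have $X_j\le je^{-\kappa}+y$ for all $j$.
\end{enumerate}
\end{fact}

\begin{proof}
Apply the maximal inequality to the supermartingales $\exp(qj/2-X_j)$ and $\exp(\kappa X_j-je^{-\kappa})$.
\end{proof}

The number $I$ of isolated vertices of $G(m,p)$ has mean $\mu=m(1-p)^{m-1}$, and $\mathbb E[I(I-1)]\le\mu^2/(1-p)$. Hence, for $p\le1/2$,
\begin{equation}\label{eq:isolated}
\operatorname{Var}(I/\mu)\le 1/\mu+2p .
\end{equation}
We also need the following case of McDiarmid's coupling.

\begin{lemma}[\cite{McD}]\label{lem:mcd}
Let $J$ be a graph and let $\ell\ge3$. Keep each of the two orientations of each edge of $J$ independently with probability $q$. The resulting digraph has a directed cycle of length at least $\ell$ with probability at least $\PP(\cir(J_q)\ge\ell)$.
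\end{lemma}

\subsection{Joined graphs and rooted forests}

A bipartite graph is \emph{$u$-joined} if there is an edge between any two $u$-sets on opposite sides. The next lemma is standard; compare \cite[Section 3.3]{CMW}.

\begin{lemma}\label{lem:joined}
Let $H$ be a $u$-joined bipartite graph with $j\ge5u$ vertices on each side.
\begin{enumerate}
\item[(a)] $H$ has a path with at least $2j-4u$ vertices and a cycle with at least $2j-8u$ vertices.
\item[(b)] Any two vertices of a cycle $C$ of $H$ are the ends of a path in $H[V(C)]$ with at least $|C|-4u$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Run depth-first search until the finished and the unvisited vertices form sets of equal size $x$. No edge joins these sets. The stack is a path of even order, so it meets the two sides equally. Hence some $x/2$ finished vertices lie opposite some $x/2$ unvisited ones, and $x<2u$. The stack is the required path. An edge between its first $2u$ and its last $2u$ vertices gives the cycle.

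For (b), call the two vertices $v$ and $w$. If one $v$--$w$ arc of $C$ has at most $2u$ interior vertices, use the other. Otherwise take an edge from the $2u$ interior vertices of the first arc nearest $w$ to the $2u$ interior vertices of the second arc nearest $v$. Follow the first arc from $v$, cross this edge, and follow the second arc to $w$.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $0<\eps<1$, let $F$ be a graph of average degree $d$, and let $T$ be a rooted forest on $V(F)$. Suppose that each edge of $F$ joins a vertex to one of its $k$ nearest ancestors. Then $F$ has a subgraph with at most $3k/\eps$ vertices and average degree at least $d/(1+\eps)$.
\end{lemma}

\begin{proof}
While some vertex has at least $k/\eps$ remaining proper descendants, take a lowest such vertex $v$. Remove a set $P$ of between $k/\eps$ and $2k/\eps$ vertices that is a union of remaining subtrees rooted at children of $v$. Let $P^+$ consist of $P$, $v$ and the (up to) $k-1$ nearest ancestors of $v$. At the end, let each remaining tree be a set $P=P^+$. The sets $P$ partition $V(F)$, and an edge with lower end in $P$ lies in $P^+$. Since $|P^+|\le(1+\eps)|P|$, one of the graphs $F[P^+]$ is as required.
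\end{proof}

\section{Almost complete graphs}\label{sec:complete}

Part (b) below says that $t$ extra vertices more than make up for $O(tm)$ missing edges.

\begin{lemma}\label{lem:complete}
There is $\eta>0$ such that the following holds for all sufficiently large $K$ and all $m\ge K$. Let $p=K/m$, and let $B$ be an $m$-vertex graph with minimum degree at least $m/20$ and at most $\eta m^2$ non-edges.
\begin{enumerate}
\item[(a)] With probability $1-m^{-\Omega(1)}$, we have $\cir(B_p)\ge m-2me^{-K/800}$.
\item[(b)] If $0\le t<m$ is an integer and $B$ has at most $4(t+1)m$ non-edges, then there is a coupling in which $\cir(B_p)\ge\cir(G(m-t,p))$ with probability $1-m^{-\Omega(1)}-e^{-\Omega(K(t+1))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=10^{-9}$ and $\eta=\sigma^2/100$. Let $\Gamma_1,\Gamma_2$ be independent copies of $G(m,q)$ on $V=V(B)$, where $(1-q)^2=1-p$, so that $q\ge p/2$. Put $\Gamma=\Gamma_1\cup\Gamma_2$, $H=\Gamma\cap B$ and $H_1=\Gamma_1\cap B$. Then $H$ is distributed as $B_p$.

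Call a vertex \emph{weak} if its degree in $H_1$ is less than $K/100$. If $|S|\le m/100$, then each vertex of $S$ has at least $m/25$ neighbors in $B$ outside $S$. Considering only these edges, we get
\begin{equation}\label{eq:weak}
\PP\big(\text{all vertices of $S_0$ are weak}\mid\Gamma[S]\big)\le e^{-K|S_0|/400}\qquad\text{for }S_0\subseteq S.
\end{equation}
With probability $1-m^{-\Omega(1)}$ the following hold.
\begin{enumerate}
\item[(P1)] There are fewer than $me^{-K/800}$ weak vertices.
\item[(P2)] Every set $S$ with $|S|\le\sigma m$ spans at most $10^{-4}K|S|$ edges of $\Gamma$.
\item[(P3)] $H_1$ has an edge between any two disjoint sets of size at least $\sigma m/3$.
\end{enumerate}
Indeed, (P1) follows from \eqref{eq:weak} and Fact~\ref{fact:rare}. The probability that (P2) fails for some set of size $j$ is at most $(em/j)^j(10^4ej/2m)^{Kj/10^4}\le(j/m)^j$, and these terms sum to $O(1/m)$. Property (P3) fails with probability at most $4^me^{-q\sigma^2m^2/10}$.

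The following claim uses P\'osa rotations \cite{Po}, with a union bound over sparse subgraphs in the manner of \cite{BKS}.

\begin{claim}\label{claim:close}
With probability $1-m^{-\Omega(1)}$, the following holds for every non-empty $U\subseteq V$ and every union $\mathcal P\subseteq H-U$ of disjoint non-trivial paths. If each vertex of $U$ and each end of a path of $\mathcal P$ has at least $K/200$ neighbors in $U$ in $H_1$, then $H$ has a cycle with vertex set $U\cup V(\mathcal P)$.
\end{claim}

\begin{proof}
Fix $U$ and $\mathcal P$. Reveal $\Gamma_1$, and reveal $\Gamma_2$ on the edges of $\mathcal P$. Suppose that the hypotheses hold and that $H_1$ satisfies (P2) and (P3). Let $U^+$ consist of $U$ and the ends of the paths, and let $N$ be the matching that pairs the two ends of each path. For non-empty $S\subseteq U^+$, let $S'$ be the set of its $H_1$-neighbors in $U\setminus S$. Then $S\cup S'$ spans at least $K|S|/400$ edges, so (P2) gives
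\begin{equation}\label{eq:expand}
|S'|\le2|S|\ \Longrightarrow\ |S|>\sigma m/3 .
\end{equation}
By \eqref{eq:expand} and (P3), $H_1[U^+]$ is connected.

Let $J$ be a graph on $U^+$ containing $H_1[U^+]$. A path or cycle in $J\cup N$ is \emph{admissible} if it contains every edge of $N$ that it meets. Take a longest admissible path $P$. All neighbors in $U$ of its ends lie on $P$. A rotation with pivot in $U$ deletes an edge at the pivot, so it preserves admissibility. Let $S$ be the set of last vertices obtainable by sequences of such rotations, keeping the first vertex fixed.

Every $w\in S'$ is next to a vertex of $S$ on $P$. Otherwise no rotation would change the edges at $w$, and then a rotation with pivot $w$ would put a $P$-neighbor of $w$ in $S$. Hence $|S|>\sigma m/3$ by \eqref{eq:expand}. Rotating the other end in the same way, we find at least $\sigma^2m^2/18$ pairs that are the ends of a longest admissible path.

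Adding such a pair to $J$ creates an admissible cycle. If it does not span $U^+$, take an edge $xy$ leaving it, with $x$ on the cycle. Delete a cycle edge at $x$ that is not in $N$, and append $y$ and its $N$-partner, if it has one. This gives a longer admissible path. So at most $m$ additions produce an admissible Hamilton cycle, and replacing $N$ by $\mathcal P$ gives the cycle we want.

Start with $J=H_1[U^+]$ and query such pairs in $\Gamma_2$ one at a time, adding those that are present. Use only edges of $B$ that are outside $\mathcal P$ and not yet queried. We can continue for $\sigma^2m^2/30$ queries, so we fail with probability $e^{-\Omega(Km)}$. There are at most $2^m$ choices of $U$, and
\[
\sum_{\mathcal P}\PP(\mathcal P\subseteq\Gamma)\le\sum_{j\le m}\frac{(Km)^j}{j!}\le(eK)^m .
\]
Since $K$ is large, a union bound proves the claim.
\end{proof}

Assume (P1), (P2) and the conclusion of the claim. Let $C$ be either a cycle of $\Gamma$ or empty. For $R\subseteq V$, let $\bar R$ consist of $R$ and its neighbors along $C$, so that $|\bar R|\le3|R|$. Let $R$ initially be the set of weak vertices. Repeatedly add to $R$ any vertex with at least $K/200$ neighbors in $\bar R$ in $H_1$.

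At any stage, suppose that $S$ is a union of components of $\Gamma[\bar R]$, with $w$ weak and $a$ added vertices. Then $|S|\le3(w+a)$, and $S$ spans at least $aK/400$ edges. If $|S|\le\sigma m$, then (P2) gives $a\le0.12(w+a)$. By (P1), the number of added vertices therefore never catches up with a positive number of weak ones. So at the end:
\begin{itemize}
\item $|R|\le2me^{-K/800}$ and $|\bar R|\le\sigma m$;
\item at least a sixth of the vertices of each component of $\Gamma[\bar R]$ are weak;
\item each vertex outside $R$ has at least $K/200$ neighbors outside $\bar R$ in $H_1$.
\end{itemize}
Taking $C$ and $\mathcal P$ empty and $U=V\setminus R$ in the claim proves (a).

For (b), fix $V'\subseteq V$ of size $m-t$, and let $C$ be a longest cycle of $\Gamma[V']$, which is a copy of $G(m-t,p)$. By (a) we may assume that $|C|>\sigma m$. Call a component of $\Gamma[\bar R]$ \emph{spoiled} if it contains a vertex outside $V'$ or an edge outside $B$. Let $z$ be the total number of vertices in spoiled components.

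Let $\mathcal P$ consist of the edges of $C$ that meet $R$ and lie in unspoiled components. This is a union of disjoint paths in $H$, whose ends are outside $R$. The claim applies with $U=V\setminus(R\cup V(\mathcal P))\supseteq V\setminus\bar R$. The resulting cycle misses only vertices in spoiled components or in $V'\setminus V(C)$. Hence
\[
\cir(H)\ge m-z-(m-t-|C|)=|C|+t-z .
\]

It remains to bound the probability that $z\ge t+1$. Call a tree on a subset of $V$ \emph{marked} if it uses a vertex outside $V'$ or a non-edge of $B$. Each spoiled component has a marked spanning tree. So if $z\ge t+1$, then $\Gamma$ contains a forest $F$ of disjoint marked trees with $t+1\le|F|\le\sigma m$, at least a sixth of whose vertices are weak. Put $\theta=e^{-K/5000}$. By \eqref{eq:weak}, a given $F$ has these properties with probability at most
\[
p^{e(F)}2^{|F|}e^{-K|F|/2400}\le\theta^{t+1}\,p^{e(F)}\theta^{|F|}.
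\]
By Cayley's formula, the expected number of $j$-vertex trees in $\Gamma$ containing a given vertex is at most $(eK)^j$. The expected number containing a given pair as an edge is at most $p(eK)^j$. Therefore
\[
\sum_{T\text{ marked}}p^{e(T)}\theta^{|T|}\le\big(t+4K(t+1)\big)\sum_{j\ge1}(eK\theta)^j\le t+1 .
\]
The sum of $p^{e(F)}\theta^{|F|}$ over all $F$ is at most the exponential of the left side. So the probability in question is at most $(e\theta)^{t+1}$.
\end{proof}

\section{Cores}\label{sec:cores}

From now on we fix constants
\[
1/K_0\ll\eps\ll\alpha\ll1/D\ll1/M\ll\eta,
\]
where $D$ and $M$ are integers, and we let $k$ be large. Constants implied by $\Omega(\cdot)$ may depend on these, while those implied by $O(\cdot)$ are absolute. Put $h=\lceil(1/2-\alpha)k\rceil$.

\begin{definition}
A \emph{clique core} is a set $A$ of $2h$ vertices, each with at most $\alpha k$ non-neighbors in $A$. A \emph{bipartite core} is a pair $(A,W)$ of disjoint sets with $|A|=h$ and $|W|=Dk$, in which each vertex has at most $\alpha k$ non-neighbors on the other side. For each core we fix a \emph{base}. This is the bipartite graph between two halves of $A$ in the first case, and between $A$ and some $h$ vertices of $W$ in the second.
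\end{definition}

\begin{lemma}\label{lem:kernel}
Let $q\ge K_0/(30k)$. With probability $1-e^{-\Omega(k)}$, the $q$-percolation of a base contains a cycle $R$, called a \emph{kernel}, with the following properties in the percolated graph.
\begin{enumerate}
\item[(K1)] $R$ misses at most $16\alpha k$ vertices of the base.
\item[(K2)] Any two vertices of $R$ are the ends of a path of length at least $0.99k$ with all its vertices in $R$.
\item[(K3)] Any set with at least $k/4$ vertices on each side of the base spans a cycle of length at least $k/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two sets of size $2\alpha k$ on opposite sides span at least $2\alpha^2k^2$ edges. So the percolated base is $2\alpha k$-joined with probability at least $1-4^he^{-2q\alpha^2k^2}$. Now apply Lemma~\ref{lem:joined}.
\end{proof}

\begin{lemma}\label{lem:nocore}
Let $q\ge K_0/(30k)$. If $F$ has average degree at least $(1-\eps)k$ and contains no core, then $\cir(F_q)>k$ with probability $1-e^{-\Omega(k)}$.
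\end{lemma}

\begin{proof}
Let $n=|F|\ge k/2$. Run depth-first search on $F_q$, querying only edges from the top of the stack to unvisited vertices. This yields a rooted forest $T\subseteq F_q$, and every unqueried edge joins a vertex to an ancestor. Fewer than $n$ queries succeed, so by Fact~\ref{fact:trials}(a) there are at most $4n/q$ queries with probability at least $1-e^{-n}$.

If at least $n/q$ unqueried edges have their ends at distance at least $k$ in $T$, then with probability at least $1-e^{-n}$ one of them is present and closes a cycle longer than $k$. Otherwise Lemma~\ref{lem:pieces} gives a graph of unqueried edges with at most $3k/\eps$ vertices and average degree at least $(1-3\eps)k$.

Apply Szemer\'edi's regularity lemma to this graph with a parameter $\xi$, where $1/K_0\ll\xi\ll\eps$. Delete all edges outside $\xi$-regular pairs of density at least $2\xi$, and pass to a densest component of the reduced graph. We obtain a subgraph $F'$ with $N$ vertices and average degree at least $(1-4\eps)k$. It consists of boundedly many clusters of a common size $\tau$, with $\Omega(k)\le\tau\le\eps k$, and its reduced graph is connected. Let $\nu$ be the matching number of the reduced graph.

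Suppose first that $2\nu\tau\ge(1+\eps)k$. We use connected matchings as in \cite{Lu} and \cite[Section 5]{CMW}. With probability $1-e^{-\Omega(k)}$, all pairs of the reduced graph are $\xi\tau$-joined in $F_q$, by a union bound as in Lemma~\ref{lem:kernel}. Reserve $3\xi\tau$ vertices in each cluster. By Lemma~\ref{lem:joined}, each pair of a maximum matching contains a path on at least $(2-10\xi)\tau$ unreserved vertices.

Order these paths cyclically. Join the last $6\xi\tau$ vertices of each to the first $6\xi\tau$ vertices of the next, by following a path of the reduced graph through reserved vertices. This is possible because at each step all but $\xi\tau$ of the available vertices of the next cluster can be reached, and the connections use boundedly many vertices in total. We get a cycle of length at least $(2-22\xi)\tau\nu>k$.

Now suppose that $2\nu\tau<(1+\eps)k$. We find a core, which is a contradiction. By the Tutte--Berge formula, there is a set $S$ of clusters whose removal leaves components with $c_1,c_2,\dots$ clusters, where $|S|+\sum_i\lfloor c_i/2\rfloor=\nu$. Put $a=\tau|S|$ and $b=\tau\sum_i(c_i-1)$. Then $2a+b\le(1+\eps)k$, $b+\tau\le N$, and
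\[
(1-4\eps)kN\le2e(F')\le2aN-a^2+b(b+\tau).
\]
It follows that $2a+b\ge(1-4\eps)k$ and $a^2+b(N-b-\tau)\le5\eps kN$.

If $b\ge\sqrt\eps k$, then $N\le(1+O(\sqrt\eps))k$, so $F'$ has $O(\sqrt\eps)k^2$ non-edges. Deleting the $O(\sqrt\eps/\alpha)k$ vertices with more than $\alpha k$ non-neighbors leaves a set containing a clique core.

If $b<\sqrt\eps k$, then $a\ge(1/2-\sqrt\eps)k$, and so $N\ge k/(25\eps)$. All but $k^2=O(\eps)kN$ edges of $F'$ join $\bigcup S$ to its complement. Since $a\le(1+\eps)k/2$, this pair has density $1-O(\eps)$. Hence some $2Dk$ vertices of the complement have $O(\eps D)k^2$ non-edges to $\bigcup S$. Deleting the $O(\eps D/\alpha)k$ vertices that lie in more than $\alpha k$ of these non-edges leaves a pair containing a bipartite core.
\end{proof}

\begin{corollary}\label{cor:short}
If $q\ge K_0/(4k)$ and $F$ has average degree at least $k/5$, then $\cir(F_q)\ge k/10$ with probability $1-e^{-\Omega(k)}$.
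\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:kernel} or Lemma~\ref{lem:nocore} with $\lfloor k/5\rfloor$ in place of $k$.
\end{proof}

\section{Heavy hulls}\label{sec:heavy}

Put $\gamma=10^{-5}$. In this section and the next, $p=K/k$ with $K_0\le K\le\log^2k$, and we assume that
\begin{equation}\label{eq:regime}
\text{either}\quad s=\log k,\qquad\text{or}\quad s=k^{-\gamma}\ \text{ and }\ K\ge\tfrac13\log k .
\end{equation}
In both cases $K(1+s)\ge\frac13\log k$ and $s\ge1000e^{-K/2000}$. Call a graph $F$ \emph{good} if
\[
\PP(\cir(F_p)\ge\ell)\ge\PP(\cir(G(k+1,p))\ge\ell)-k^{-\Omega(1)}\qquad\text{for all }\ell .
\]
Supergraphs of good graphs are good. Also, $F$ is good if $\cir(F_p)>k$ with probability $1-k^{-\Omega(1)}$.

\begin{definition}
The \emph{hull} of a core $A$ or $(A,W)$ in a graph $F$ is the set $B$ consisting of $A$ and all vertices with at least $k/10$ neighbors in $A$. Let $E_B$ consist of the edges inside $B$, and the edges from $B$ to those outside vertices that have at least $k/5$ neighbors in $B$. The hull is \emph{heavy} if $|E_B|>(k+s/2)(|B|-1)/2$, and \emph{light} otherwise.
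\end{definition}

A hull contains its core. In $F-E_B$, the set $B$ is independent and every vertex has fewer than $k/5$ neighbors in $B$.

\begin{lemma}\label{lem:heavy}
A graph $F$ containing a heavy hull is good.
\end{lemma}

\begin{proof}[Proof for a clique core]
If $|B|>(1+\alpha)k$, choose $B^*$ with $A\subseteq B^*\subseteq B$ and $|B^*|=\lfloor(1+\alpha)k\rfloor$. Otherwise put $B^*=B$. Write $m=|B^*|=k+1+t$.

In the first case, $F[B^*]$ has at most $3.5\alpha km\le4(t+1)m$ non-edges. In the second case $|B\setminus A|\le3\alpha k$, so no outside vertex has $k/5$ neighbors in $B$, and $E_B=E(F[B])$. As $B$ is heavy, $m>k+s/2$, and there are at most $(t+1)m/2$ non-edges.

In both cases $t+1\ge\max\{1,s/2\}$, the minimum degree is at least $m/20$, and there are at most $4\alpha m^2\le\eta m^2$ non-edges. Lemma~\ref{lem:complete}(b) shows that $F[B^*]$ is good.
\end{proof}

\begin{proof}[Proof for a bipartite core]
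Put $Y=B\setminus A$ and $r=\lfloor k/2\rfloor+1-h=\alpha k+O(1)$, so that $2h+2r\ge k+1$. Let $X$ be the set of vertices outside $A$ with at least $k/10$ neighbors in $Y$. Let $X_1\subseteq X$ consist of those with at least $Dk$ neighbors in $Y$. Every edge of $E_B$ lies in $A\cup X\cup Y$. At least one of the following holds:
\[
\text{(i) }|X_1|\ge r,\qquad\text{(ii) }|X|\ge4r,\qquad\text{(iii) }e(F[Y\setminus X])\ge k^2/10 .
\]
Indeed, otherwise $|A\cup X_1|\le k/2$, and
\[
|E_B|\le\frac k2|Y|+4rDk+\binom{h+4r}2+\frac{k^2}{10}\le\frac k2|Y|+0.23k^2<\frac k2(|B|-1).
\]

We use three rounds, each with probability $q=p/3$.

\emph{Round 1.} A \emph{link} is a path whose ends are in $A$ and which has two or three interior vertices, all outside $A$. Its \emph{gain} is $1$ or $2$, respectively. We show that with probability $1-k^{-\Omega(1)}$ there are at most $2r$ disjoint links with total gain at least $2r-2ke^{-10K}$.

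We mark vertices as \emph{used} as we go, at most $4r(2M+1)\le k/20$ in total. To \emph{anchor} a vertex $y\in Y$, reveal its edges to the unused vertices of $A$, and mark one such neighbor as used if there is one. This fails with probability at most $e^{-K/60}$.

In cases (i) and (ii), fix $r$ vertices of $X_1$ or $4r$ vertices of $X$, respectively, and mark them as used. For each of these vertices $x$ in turn, reveal its edges to the unused vertices of $Y$. If it has $M$ such neighbors, mark $M$ of them as used and try to anchor each. Two successes give a link of gain $2$ through $x$. No edge is revealed twice. In case (i), $x$ fails with conditional probability at most
\[
e^{-(D-1)K/24}+Me^{-(M-1)K/60}\le e^{-20K},
\]
and Fact~\ref{fact:rare} applies. In case (ii), $x$ fails with conditional probability at most $1/4$, so we get $r$ links with probability $1-e^{-\Omega(k)}$.

In case (iii), query edges between unused vertices of $Y\setminus X$ one at a time. When one is present, mark its ends as used and try to anchor both. Stop after $4r$ present edges. As $F[Y\setminus X]$ has maximum degree less than $k/10$, we can make $k^2/15$ queries unless we stop earlier. Each present edge gives a link of gain $1$ with conditional probability at least $3/4$. So we get $2r$ links with probability $1-e^{-\Omega(k)}$.

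\emph{Round 2.} The \emph{units} are the chosen links, each given a direction, and the vertices of $A$ on no chosen link. Summing $|P|+1$ over all units $P$ gives $2h$ plus the total gain.

For each unit in turn, choose $M$ unused vertices of $W$ that are adjacent in round 2 to its last vertex. Call them its \emph{private} vertices and mark them as used. There are always at least $Dk/2$ candidates, so this fails with conditional probability at most $e^{-20K}$. By Fact~\ref{fact:rare}, we may assume that at most $ke^{-10K}$ units fail. Discard these, leaving $m$ units, where $k/3\le m\le k/2$.

\emph{Round 3.} Define a graph $J$ on the units by joining two of them if the first vertex of each is adjacent in $F$ to all private vertices of the other. Each unit has at most $(M+1)\alpha k\le\eta m$ non-neighbors in $J$. For $PP'\in E(J)$, draw the arc $P\to P'$ if a private vertex of $P$ is adjacent in round 3 to the first vertex of $P'$. These arcs appear independently, with probability $1-(1-q)^M\ge Mq/2$.

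Since $m\cdot Mq/2\ge MK/18$, Lemmas~\ref{lem:mcd} and~\ref{lem:complete}(a) give, with probability $1-k^{-\Omega(1)}$, a directed cycle missing at most $ke^{-10K}$ units. It yields a cycle of $F_p$ to which each of its units $P$ contributes $|P|+1$ vertices. As $|P|+1\le6$, we obtain
\[
\cir(F_p)\ge k+1-14ke^{-10K}.
\]
If $14ke^{-10K}<1$, we are done. Otherwise $K\le\frac19\log k$. Then \eqref{eq:isolated} and Chebyshev's inequality show that, with probability $1-k^{-\Omega(1)}$, the graph $G(k+1,p)$ has at least $ke^{-2K}/2\ge14ke^{-10K}$ isolated vertices. So $F$ is good in this case too.
\end{proof}

\section{Light hulls}\label{sec:light}

\begin{lemma}\label{lem:global}
Under assumption \eqref{eq:regime}, every graph $G$ of average degree at least $k+s$ is good.
\end{lemma}

\begin{proof}
Let $n=|G|>k$. By deleting edges we may assume that $e(G)\le kn$. Put $S=k+sn\ge k(1+s)$, and note that
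\begin{equation}\label{eq:surplus}
e(G)\ge\tfrac12(k+s/2)(n-1)+S/4 .
\end{equation}

Start with $G_1=G$. While $G_i$ contains a core, let $B_i$ be its hull in $G_i$, put $E_i=E_{B_i}$, and let $G_{i+1}=G_i-E_i$. Call the final graph $G_0$; it contains no core. By Lemma~\ref{lem:heavy} we may assume that all these hulls are light. By Lemma~\ref{lem:nocore} we may assume that every subgraph of $G_0$ has average degree less than $(1-\eps)k$. Hence every non-empty vertex set $Z$ satisfies
\begin{equation}\label{eq:sparse}
e(G_0[Z])\le(1-\eps/2)\,k(|Z|-1)/2 .
\end{equation}
(This is trivial when $|Z|\le k/2$.) We show that $\cir(G_p)>k$ with probability $1-k^{-\Omega(1)}$, using four rounds with probability $q=p/4$.

\medskip\noindent\emph{Kernels.} In round 1, look for a kernel in each base, and discard the hulls for which there is none. The sets $E_i$ are disjoint. By Lemma~\ref{lem:kernel} and Markov's inequality, with probability $1-e^{-\Omega(k)}$ the sets $E_i$ of discarded hulls contain at most $S/100$ edges in total. Relabel the other hulls, in order, as $B_1,\dots,B_m$, and let $R_i$ be the vertex set of the kernel of $B_i$.

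By (K1), each vertex of $B_i$ sends at least $k/20$ edges of $E_i$ to $R_i$. Moreover,
\begin{equation}\label{eq:second}
R_j\setminus B_i\text{ spans a cycle of length at least $k/10$ in round 1 whenever }i<j .
\end{equation}
Indeed, a vertex of the $j$th base has at least $h-\alpha k$ neighbors in that base, and fewer than $k/5$ of them are in $B_i$. So $R_j\setminus B_i$ has at least $k/4$ vertices on each side, and (K3) applies.

\medskip\noindent\emph{The exploration.} We maintain sets $B_i'$, initially equal to $B_i$, and a set of edges $E^+$, initially empty. Let $\hat H$ be the graph on $V(G)$ consisting of $E^+$ and a complete graph on each $B_i'$. Its \emph{blocks} are the vertex sets of its bridges and maximal $2$-connected subgraphs.

To \emph{process} a vertex $v$, perform the following \emph{test} for each $i$ with $v\in B_i\setminus R_i$. Reveal in round 2 the edges of $E_i$ from $v$ to $R_i$. If fewer than two are present, the test \emph{fails} and we remove $v$ from $B_i'$. Different tests use disjoint sets of edges, and each fails with probability at most $e^{-K/1000}$.

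First process all vertices that lie in at least two of $B_1,\dots,B_m$. Then, while some unqueried edge of $G_0$ has its ends in no common block of $\hat H$, query it in round 3. If it is present, add it to $E^+$ and process those of its ends that are still unprocessed.

From now on, $B_i'$, $E^+$ and $\hat H$ denote the final objects. Suppose that there were $Q$ queries and $T$ tests, of which $\varphi$ failed. By Fact~\ref{fact:trials}, with probability $1-e^{-\Omega(K(1+s))}=1-k^{-\Omega(1)}$ we have
\begin{equation}\label{eq:counts}
Q\le\frac{2|E^+|}{q}+\frac S{100},\qquad\varphi\le e^{-K/2000}\,T+\frac S{100k}.
\end{equation}

Let $Z_i$ be the block containing $B_i'$. Call a vertex \emph{dormant} if it is unprocessed and lies in some $B_i\setminus R_i$. Such a vertex lies in no other $B_j$, and all its neighbors in $\hat H$ are in $B_i'$. In particular, no kernel contains a dormant vertex.

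\begin{claim}\label{claim:ear}
If $G_p$ has a cycle $C$ of length at least $k/10$ that lies in $Z_i\setminus R_i$ and has no dormant vertex, then $\cir(G_p)>k$.
\end{claim}

\begin{proof}
For every $j$, the non-dormant vertices of $B_j'$ span a $2$-connected subgraph of $G_p$, since each of them lies on the kernel or has two neighbors on it. Let $x$ be any vertex. As $Z_i$ is a block, $\hat H-x$ contains a path from $V(C)$ to $R_i$. A shortest such path has no dormant vertex. Each of its edges is therefore in $E^+$ or can be replaced by a path in $G_p-x$.

So no single vertex separates $V(C)$ from $R_i$ in $G_p$, and Menger's theorem gives two disjoint paths between these sets. Together with the longer arc of $C$ and a path from (K2), they form a cycle of length at least $k/20+0.99k>k$.
\end{proof}

By \eqref{eq:second} and the claim, we may assume that $Z_1,\dots,Z_m$ are distinct. Define
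\[
\rho_1=\sum_{i=1}^m|Z_i\setminus B_i'|,\qquad\rho=\rho_1+\sum_{\text{other blocks }Z}(|Z|-1).
\]
The sum of $|Z|-1$ over all blocks is the rank of $\hat H$, that is, $n$ minus its number of components. Thus
\begin{equation}\label{eq:rank}
\sum_{i=1}^m(|B_i'|-1)+\rho\le n-1,
\end{equation}
and in particular $m\le2n/k$.

The graph $G^*=\bigcup_iG_0[Z_i\setminus B_i']$ has at most $\rho_1$ vertices, none of them dormant. Adding edges inside blocks does not change the blocks, so each cycle of $G^*$ lies in a single set $Z_i\setminus B_i'$. If $e(G^*)>k\rho_1/10$, then Corollary~\ref{cor:short} in round 4 and Claim~\ref{claim:ear} finish the proof. So assume that $e(G^*)\le k\rho_1/10$. We derive a contradiction by counting the edges of $G$.

\medskip\noindent\emph{Edges of $G_0$ inside blocks.} In $G_0$, the set $B_i$ is independent and each vertex has fewer than $k/5$ neighbors in it. So the blocks $Z_i$ span at most $0.3k\rho_1$ edges of $G_0$ in total. Applying \eqref{eq:sparse} to the other blocks, we see that at most $(1-\eps/2)k\rho/2$ edges of $G_0$ lie inside blocks.

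\medskip\noindent\emph{The remaining edges of $G_0$.} All of these were queried. We claim that $|E^+|\le2\rho$. Start from the complete graphs on the final sets $B_i'$, which form $m$ blocks, and add the edges of $E^+$ in the order in which they were found. Each edge joins vertices in no common block, because this was true in a larger graph when it was queried. The rank increases by $\rho$ overall, so exactly $\rho$ of the edges join different components. Each of these creates one block, and every other edge reduces the number of blocks. At least $m$ blocks remain at the end, so $|E^+|\le 2\rho$. By \eqref{eq:counts},
\[
Q\le16k\rho/K+S/100\le\eps k\rho/10+S/100 .
\]

\medskip\noindent\emph{Edges of the hulls.} Let $a(v)$ and $a'(v)$ be the numbers of sets $B_i$ and $B_i'$ containing $v$, and write $x^+=\max\{x,0\}$. The sets $B_i'$ lie in distinct blocks, so their incidence graph with the vertices is a forest. Hence $\sum_v(a'(v)-1)^+\le m$. The number of tests before the first query is therefore at most
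\[
2\sum_v(a(v)-1)^+\le2(m+\varphi).
\]
There are at most $2|E^+|\le4\rho$ later tests, so $T\le2\varphi+4n/k+4\rho$. Substituting into \eqref{eq:counts} and using $e^{-K/2000}\le s/1000$, we get
\[
k\varphi\le8e^{-K/2000}(n+k\rho)+S/50\le S/30+\eps k\rho/10 .
\]
Since the hulls are light, \eqref{eq:rank} gives
\[
\sum_{i=1}^m|E_i|\le\frac{k+s/2}2\Big(\sum_{i=1}^m(|B_i'|-1)+\varphi\Big)\le\frac{k+s/2}2(n-1)-\frac{k\rho}2+k\varphi .
\]

Adding the three contributions and the edges of the discarded hulls, we obtain
\[
e(G)\le\frac{k+s/2}2(n-1)+\Big(\frac1{30}+\frac2{100}\Big)S+\Big(\frac\eps5-\frac\eps4\Big)k\rho,
\]
which contradicts \eqref{eq:surplus}.
\end{proof}

\section{Proof of main results}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $K_1=2K_0$ and $K=pk$. Assume that $G$ has average degree at least $k+k^{-\gamma}$. It suffices to prove the inequality with error $k^{-\Omega(1)}$, and then to choose $c\le\gamma$ small enough.

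If $\frac13\log k\le K\le\log^2k$, this is Lemma~\ref{lem:global}. When $K=\log^2k$, Lemma~\ref{lem:complete}(a) shows that $G(k+1,p)$ is Hamiltonian with probability $1-k^{-\Omega(1)}$. Then $\cir(G_p)>k$ with probability $1-k^{-\Omega(1)}$, and by monotonicity the same holds for all larger $p$.

Finally, suppose that $K<\frac13\log k$. Put $k'=k-\lceil\log k\rceil$. Lemma~\ref{lem:global}, with $k'$ in place of $k$ and $s=\log k'$, compares $G_p$ with $G(k'+1,p)$. It remains to show that a few extra vertices barely change the law of the circumference.

Let $k'+1<m\le k+1$, and let $I$ be the number of isolated vertices of $G(m,p)$. Its mean $\mu$ is at least $k^{0.6}$. Conditioning on a given vertex being isolated, we find that
\[
\mathbb E\big[(I/\mu)\,\mathbf 1_{\{\cir(G(m,p))\ge\ell\}}\big]=\PP(\cir(G(m-1,p))\ge\ell).
\]
By \eqref{eq:isolated}, this differs from $\PP(\cir(G(m,p))\ge\ell)$ by at most $\mathbb E|I/\mu-1|=O(k^{-0.3})$. Summing over the $\lceil\log k\rceil$ values of $m$ completes the proof.\qed

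\subsection{Proof of Theorem~\ref{thm:constant}}

We may assume that $p=K/d$. Put $p'=K/(d+1)$ and $\ell=(f(K)-\delta)d$. Apply Theorem~\ref{thm:main} with $k=\lfloor d\rfloor-1$, and use the continuity of $f$. This shows that every graph $F$ of average degree at least $d-1/2$ satisfies $\cir(F_{p'})\ge\ell$ with probability $1-o(1)$ as $d\to\infty$, uniformly in $F$. Choose $d_0\ge2K$ so that this probability is at least $1/2$ for $d\ge d_0$.

It remains to treat the case in which $d_0\le d\le d_1$ for some fixed $d_1$, while $n\to\infty$. We use Friedgut's theorem \cite{Fg}: for $q$ bounded away from $0$ and $1$, an event of bounded total influence under the $q$-biased product measure agrees, outside a set of any prescribed positive measure, with an event depending on boundedly many coordinates.

Suppose that $\PP(\cir(G_p)<\ell)\ge\beta$ for some fixed $\beta>0$. By Russo's formula, there is $q\in[p',p]$ at which the event $\{\cir(G_q)<\ell\}$ has total influence at most $1/(p-p')$. So it agrees, except with probability $\beta/4$, with an event determined by a set $J$ of edges, where $|J|$ is bounded in terms of $\beta$, $K$ and $d_1$.

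The first event has probability at least $\beta$, so its conditional probability given the second is at least $3/4$. The same then holds given some configuration on $J$. By monotonicity,
\[
\PP\big(\cir((G-J)_{p'})<\ell\big)\ge3/4 .
\]
But once $n\ge4|J|$, the graph $G-J$ has average degree at least $d-1/2$. This contradicts the choice of $d_0$.\qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} does not cover the whole supercritical range. The constant $K_1$ comes from the regularity lemma and is very large. For $1<pk<K_1$, the theorem of Hou and Yin \cite{HY} gives a cycle of linear length, but we have not been able to determine the best constant. Our argument needs $pk$ to be large, both in the depth-first search and in Lemma~\ref{lem:complete}. We expect the complete graph to be extremal nonetheless.

\begin{conjecture}
Fix $K>1$ and let $p=K/k$. If $G$ has average degree at least $k$, then asymptotically almost surely $\cir(G_p)\ge\mathbb E[\cir(G(k+1,p))]-o(k)$ as $k\to\infty$.
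\end{conjecture}

We have also not determined the least surplus in the average degree that Theorem~\ref{thm:threshold} requires. A surplus of $k^{-c}$ is enough, and Proposition~\ref{prop:necklace} shows that $k^{-1-o(1)}$ may fail. It seems likely that the rings of cliques are the worst examples, so that $1/k$ suffices.

\end{document}
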